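\documentclass{amsproc}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[A short proof of an Orlik-Raymond type classification]
{A short proof of the Orlik-Raymond type classification of six-dimensional torus manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of Kuroki's theorem that a simply connected
$6$-dimensional torus manifold with $H^{odd}=0$ is, up to equivariant
diffeomorphism, either $S^6$ or a connected sum of quasitoric manifolds and
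$S^4$-bundles over $S^2$. We work with the triangulated $2$-sphere dual to the
orbit space. If it has a double edge, then pushing one of the two edges across
a triangle gives a $3$-cycle along which the sphere can be cut. This one
operation, and an induction on the number of triangles, prove the theorem.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A {\it torus manifold} is a closed, connected, oriented smooth manifold of
dimension $2n$ on which the torus $T^n$ acts smoothly and effectively with at
least one fixed point. Hattori and Masuda \cite{HaMa} introduced this class as
a topological counterpart of the compact non-singular toric varieties. It also
contains the {\it quasitoric manifolds} of Davis and Januszkiewicz \cite{DaJa},
whose orbit spaces are simple polytopes. Throughout, cohomology has integer
coefficients.

In dimension four, the simply connected torus manifolds are described by the
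following theorem \cite{OrRa}.

\begin{theorem}[Orlik-Raymond]
Up to equivariant diffeomorphism, the simply connected $4$-dimensional torus
manifolds are $S^4$ and the equivariant connected sums of copies of $\C P^2$,
$\overline{\C P}{}^2$ and Hirzebruch surfaces.
\end{theorem}

Kuroki \cite[Theorems 1.3 and 7.1]{Ku} found the analogue in dimension six.

\begin{theorem}[Kuroki]
\label{main1}
Every simply connected $6$-dimensional torus manifold with vanishing odd degree
cohomology is equivariantly diffeomorphic either to $S^6$ or to an equivariant
connected sum in which each summand is a quasitoric manifold or an $S^4$-bundle
over $S^2$.
\end{theorem}

The proof in \cite{Ku} encodes the manifold by a torus graph in the sense of
Maeda-Masuda-Panov \cite{MMP} and equips the graph with an orientation. It
removes the multiple edges and locates the pairs of vertices which disconnect
the graph. It then reduces the facets containing such pairs, by a case analysis
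on their number of vertices and by computing axial functions around them.

Here we prove Theorem \ref{main1}, in the precise form of Theorem
\ref{main-1}, without any of these steps. We pass to the triangulated sphere
dual to the orbit space, where the only obstruction to being quasitoric or
$S^6$ is a double edge. Next to any double edge there is a $3$-cycle
{\it with the same three vertices as a triangle}. The isotropy data on this
cycle are therefore those of a fixed point, and we can cut along it with
nothing to compute.

Our external inputs are ones that \cite{Ku} also quotes: the Masuda-Panov
theorem on orbit spaces, Wiemeler's uniqueness theorem, the Steinitz theorem
and the Davis-Januszkiewicz construction. None of them concerns connected sums,
and we use no result proved in \cite{Ku}.

\begin{remark}
The basic manifolds, and the plan of decomposing a combinatorial invariant and
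then applying Wiemeler's theorem, are taken from \cite{Ku}. The cuts made in
\cite[Section 7]{Ku} are dual to instances of ours. The simplification is that
a single cut covers every case and always lowers the number of triangles.
Weighted spheres were used by Ayzenberg-Masuda-Park-Zeng \cite{AMPZ} to study
toric origami manifolds, with a different connected sum. Cutting a simple
$3$-polytope along a $3$-belt is a standard operation, see \cite{BEMPP};
Izmestiev \cite{Iz} used connected sums of coloured polytopes in the study of
small covers.
\end{remark}

The paper is arranged as follows. Section \ref{sect2} states the two theorems
on orbit spaces that we need, and Section \ref{sect3} rephrases them in terms
of weighted spheres. Section \ref{sect4} describes the weighted spheres of the
basic manifolds, and Section \ref{sect5} that of a connected sum. The cut is
made in Section \ref{sect6}. In Section \ref{sect7} we realize the weighted
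sphere of a given manifold by a connected sum of basic manifolds, which proves
the theorem.

\section{Orbit spaces of torus manifolds}
\label{sect2}

From now on $T=T^3$, we identify $\mathrm{Hom}(S^1,T)$ with $\Z^3$, and $\M$
denotes the class of simply connected $6$-dimensional torus manifolds with
$H^{odd}=0$.

\subsection{Faces}
A $6$-dimensional torus manifold $M$ is {\it locally standard} if its action is
locally isomorphic, up to automorphisms of $T$, to the coordinatewise action on
$\C^3$. Then $Q=M/T$ is a compact manifold with corners, in which a face of
codimension $k$ lies in exactly $k$ facets. The vertices of $Q$ are the fixed
points. We use the following part of \cite[Theorem 2]{MaPa}.

\begin{theorem}[Masuda-Panov]
\label{MP}
If a torus manifold $M$ has $H^{odd}(M)=0$, then it is locally standard, and
all faces of $M/T$, including $M/T$ itself, are acyclic.
\end{theorem}

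\subsection{Characteristic functions}
The preimage in $M$ of a facet $F$ is fixed by a circle subgroup of $T$, which
is given by a primitive vector $\lambda(F)\in\Z^3/\pm$. The map $\lambda$ is
the {\it characteristic function}. Its values on the three facets at a vertex
form a basis of $\Z^3$. The tangent representation at that fixed point is
$\C^3$, with $T$ acting through the dual basis; as a real representation it
does not depend on the choice of signs.

The next result is \cite[Theorem 6.1]{Wi}, in the form in which it is also
quoted in \cite[Theorem 2.7]{Ku}.

\begin{theorem}[Wiemeler]
\label{Wi}
Let $M,M'\in\M$. If there is an isomorphism between the face posets of $M/T$
and $M'/T$ which preserves the characteristic functions, then $M$ and $M'$ are
equivariantly diffeomorphic.
\end{theorem}

\section{Weighted sphere induced from an orbit space}
\label{sect3}

\begin{definition}[cf.\ \cite{AMPZ}]
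A {\it cell sphere} is a finite regular cell decomposition $K$ of $S^2$ whose
$2$-cells are triangles. Thus each triangle is embedded and has three distinct
vertices. Two distinct edges may have the same end points, and such a pair is
called a {\it double edge}. We write $n(K)$ for the number of triangles.

A {\it weighted sphere} is a cell sphere with a {\it weight} in $\Z^3/\pm$ at
each vertex, such that the three weights of every triangle form a basis of
$\Z^3$. An {\it isomorphism} of weighted spheres is a bijection of cells
preserving inclusions and weights.
\end{definition}

Let $M\in\M$ and $Q=M/T$, and apply Theorem \ref{MP}. Since $Q$ is a compact
acyclic $3$-manifold, Lefschetz duality shows that $\partial Q$ is a closed
surface with the homology of $S^2$, hence a $2$-sphere. The facets and edges of
$Q$ are compact acyclic manifolds of dimensions $2$ and $1$, hence discs and
arcs. So the proper faces of $Q$ form a regular cell decomposition of $S^2$,
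with three edges and three distinct facets at each vertex. The dual
decomposition is therefore a cell sphere. Its vertices are the facets of $Q$
and its triangles are the fixed points. Weighting it by $\lambda$ gives a
weighted sphere $K_M$.

We say that $M\in\M$ {\it realizes} a weighted sphere $K$ if $K_M$ is
isomorphic to $K$. Theorem \ref{Wi} now takes the following form.

\begin{corollary}
\label{unique}
Two manifolds in $\M$ which realize the same weighted sphere are equivariantly
diffeomorphic.
\end{corollary}

\section{Basic six-dimensional torus manifolds}
\label{sect4}

As in \cite{Ku}, the action on each manifold below may be composed with an
automorphism of $T$, and either orientation is allowed. Composing with an
automorphism applies an arbitrary element of $GL(3,\Z)$ to all the weights.

\subsection{The $6$-sphere}
Let $T$ act on the unit sphere $S^6\subset\C^3\oplus\R$ through the three
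complex coordinates. There are two fixed points, and the three facets
$\{z_i=0\}$ have the standard basis as weights. A cell sphere with $n(K)=2$
consists of two triangles glued along their whole boundaries, and its three
weights form a basis. This proves the following.

\begin{lemma}
\label{sphere}
Every weighted sphere with $n(K)=2$ is realized by $S^6$.
\end{lemma}

\subsection{$S^4$-bundles over $S^2$}
For $a,b\in\Z$, let $M(a,b)$ be the quotient of
$S^3\times S^4\subset\C^2\times(\C^2\oplus\R)$ by the free circle action
\[
s\cdot(w,z,x,y,r)=(s^{-1}w,\ sz,\ s^ax,\ s^by,\ r),
\]
and let $T$ act by $[w,z,x,y,r]\mapsto[t_1w,z,t_2x,t_3y,r]$. This is the
manifold $M(1,a,b)$ of \cite[Section 4.2]{Ku}. The map to $[\bar w:z]\in\C P^1$
makes it an $S^4$-bundle over $S^2$, so it is simply connected and has no odd
degree cohomology.

Its orbit space is $(S^3/T^2)\times(S^4/T^2)$, the product of an interval and a
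bigon. The facets and their weights are
\[
\{w=0\}:(1,0,0),\qquad \{x=0\}:(0,1,0),\qquad
\{y=0\}:(0,0,1),\qquad \{z=0\}:(-1,a,b).
\]
The dual cell sphere is the suspension of a double edge, which we denote by
$\Sigma$. It has four triangles. The end points of the double edge are
$\{x=0\}$ and $\{y=0\}$, and the two poles are $\{w=0\}$ and $\{z=0\}$.

\begin{lemma}
\label{bundle}
Every weighted sphere with underlying cell sphere $\Sigma$ is realized by some
$M(a,b)$.
\end{lemma}

\begin{proof}
One pole and the two end points of the double edge are the vertices of a
triangle. After applying an element of $GL(3,\Z)$, their weights are $(1,0,0)$,
$(0,1,0)$ and $(0,0,1)$, respectively. The weight of the other pole forms a
basis with the last two vectors, so it is $\pm(-1,a,b)$ for some $a,b\in\Z$.
\end{proof}

\subsection{Quasitoric manifolds}
A quasitoric manifold is a locally standard torus manifold whose orbit space is
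homeomorphic, preserving faces, to a simple polytope. We need two classical
facts.
\begin{enumerate}
\item (Steinitz; see \cite[Lecture 4]{Zi}, \cite[Chapter 2]{BuPa}.) Every
simplicial complex homeomorphic to $S^2$ is isomorphic to the boundary complex
of the dual of a simple $3$-polytope.
\item (Davis-Januszkiewicz \cite{DaJa}; see \cite[Section 7.3]{BuPa} for the
smooth structure.) Let $\lambda$ be a map from the facets of a simple
$3$-polytope $P$ to $\Z^3/\pm$ whose values at each vertex form a basis. Then
there is a quasitoric manifold over $P$ with characteristic function $\lambda$.
Quasitoric manifolds are simply connected, and their cohomology rings are
generated in degree two. In particular, those of dimension six lie in $\M$.
\end{enumerate}

\begin{lemma}
\label{quasi}
Every weighted sphere with $n(K)>2$ and no double edge is realized by a
quasitoric manifold.
\end{lemma}

\begin{proof}
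Each edge is determined by its end points. Two distinct triangles with the same
vertices would therefore have the same boundary and together fill $S^2$,
contrary to $n(K)>2$. So $K$ is a simplicial complex, and (1) and (2) apply.
\end{proof}

\section{Connected sum of weighted spheres}
\label{sect5}

Let $K_1$ and $K_2$ be weighted spheres, and let $\tau_1\subset K_1$ and
$\tau_2\subset K_2$ be triangles with the same three weights. Delete the
interiors of $\tau_1$ and $\tau_2$, and glue their boundaries so that vertices
of equal weight are identified. As the three weights are distinct, this
determines a weighted sphere $K_1\#K_2$.

\begin{lemma}
\label{sum}
If $N_1,N_2\in\M$ realize $K_1,K_2$, then an equivariant connected sum
$N_1\#N_2$ at fixed points lies in $\M$ and realizes $K_1\#K_2$.
\end{lemma}

\begin{proof}
Let $p_i\in N_i$ be the fixed point corresponding to $\tau_i$. The tangent
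representations at $p_1$ and $p_2$ are isomorphic. Hence the unit disc $D^6$ of
one and the same representation embeds equivariantly in each $N_i$ with centre
$p_i$. Remove the interiors of the two discs and glue by the identity of $S^5$,
reversing the orientation of $N_2$ if necessary. The result $N_1\#N_2$ still
has fixed points, because $n(K_i)\ge2$. It lies in $\M$ by van Kampen's theorem
and the Mayer-Vietoris sequence.

In the orbit spaces, we have cut off the vertices $p_1,p_2$ and glued along the
two sections $S^5/T$. So these two vertices disappear, and each of the three
facets and three edges at $p_1$ merges with the one at $p_2$ that has the same
isotropy group. All other faces are unchanged. The dual of this description is
the definition of $K_1\#K_2$.
\end{proof}

\section{A combinatorial lemma}
\label{sect6}

\begin{lemma}
\label{cut}
Let $K$ be a weighted sphere which has a double edge and whose underlying cell
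sphere is not $\Sigma$. Then $K=K_1\#K_2$, where $2<n(K_i)<n(K)$ for $i=1,2$,
and $K_2$ has a double edge.
\end{lemma}

\begin{proof}
Let $e,e'$ be a double edge with end points $u,v$. The circle $e\cup e'$
divides $S^2$ into two discs $D$ and $D'$, each a union of triangles. If both
discs were cones over $e\cup e'$, then $K$ would be $\Sigma$. So we may assume
that $D$ is not such a cone.

Let $\tau$ be the triangle of $D$ containing $e$. Let $w$ be its third vertex
and $f,g$ its other two edges. Since $w\ne u,v$, the vertex $w$ is interior to
$D$. Hence the arc $f\cup g$ divides $D$ into $\tau$ and a disc $E$ bounded by
the $3$-cycle $C=e'\cup f\cup g$ (Figure \ref{fig}). The disc $E$ contains at
least two triangles, since otherwise $D$ would be the cone over $e\cup e'$ with
apex $w$. The other disc bounded by $C$ is $\tau\cup D'$, and it also contains
at least two triangles.

\begin{figure}[ht]
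\centering
\begin{tikzpicture}[scale=0.95]
\fill[gray!20] (-2,0)--(0,0.9)--(2,0) arc (0:180:2);
\draw (-2,0)--(2,0);
\draw[very thick] (-2,0)--(0,0.9)--(2,0) arc (0:180:2);
\fill (-2,0) circle (2.2pt) node[left] {$u$};
\fill (2,0) circle (2.2pt) node[right] {$v$};
\fill (0,0.9) circle (2.2pt) node[above] {$w$};
\node at (0,-0.25) {$e$};
\node at (0,2.28) {$e'$};
\node at (-1.1,0.72) {$f$};
\node at (1.1,0.68) {$g$};
\node at (0,0.36) {$\tau$};
\node at (0,1.62) {$E$};
\node at (2.7,1.4) {$D'$};
\end{tikzpicture}
\caption{The disc $D=\tau\cup E$. The thick cycle $C$ has the same vertices as
$\tau$.}
\label{fig}
\end{figure}

Let $K_1$ and $K_2$ be obtained from $E$ and from $\tau\cup D'$, respectively,
by attaching one new triangle along $C$. The new triangles have vertices
$u,v,w$. Their weights form a basis, because these are the vertices of $\tau$.
So $K_1$ and $K_2$ are weighted spheres, and $K=K_1\#K_2$. We have $n(K_i)\ge3$
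and $n(K_1)+n(K_2)=n(K)+2$, so $n(K_i)<n(K)$. Finally, $K_2$ contains both $e$
and $e'$.
\end{proof}

\section{Proof of main theorem}
\label{sect7}

We can now prove the precise form \cite[Theorem 7.1]{Ku} of Theorem
\ref{main1}. The actions on the basic manifolds are those of Section
\ref{sect4}.

\begin{theorem}
\label{main-1}
Every $M\in\M$ is equivariantly diffeomorphic to one of the following:
\begin{enumerate}
\item $S^6\subset\C^3\oplus\R$, with $T$ acting through a faithful
representation on $\C^3$;
\item a quasitoric manifold;
\item an $S^4$-bundle $M(a,b)$ over $S^2$;
\item an iterated equivariant connected sum, at fixed points, of $k\ge0$
quasitoric manifolds and $\ell\ge1$ bundles $M(a_i,b_i)$, where $k+\ell\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary \ref{unique}, it suffices to realize every weighted sphere $K$ by
a manifold in the list. If $K$ has no double edge, then Lemma \ref{sphere} or
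Lemma \ref{quasi} realizes it by a manifold of type (1) or (2).

We show by induction on $n(K)$ that a weighted sphere $K$ with a double edge is
realized by a manifold of type (3) or (4). If its underlying cell sphere is
$\Sigma$, this is Lemma \ref{bundle}. Otherwise write $K=K_1\#K_2$ as in Lemma
\ref{cut}. By induction, $K_2$ is realized by a manifold of type (3) or (4).
The same holds for $K_1$ if it has a double edge. If it has none, then it is
realized by a manifold of type (2) by Lemma \ref{quasi}, since $n(K_1)>2$. By
Lemma \ref{sum}, a connected sum of the two manifolds realizes $K$, and this
sum is of type (4).
\end{proof}

The number of bundle summands can be read off from the cohomology ring. Put
$\ell=0$ in cases (1) and (2), and $\ell=1$ in case (3). The second statement
below is \cite[Corollary 7.4]{Ku}.

\begin{corollary}
\label{ell}
In Theorem \ref{main-1}, the quotient of $H^4(M)$ by the subgroup generated by
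products of classes of degree two is isomorphic to $\Z^\ell$. In particular, if
$H^*(M)$ is generated in degree two, then $M$ is quasitoric.
\end{corollary}

\begin{proof}
The quotient vanishes for $S^6$ and for quasitoric manifolds. For $M(a,b)$ it
is $H^4\cong\Z$, because every class of degree two is pulled back from $S^2$.
It is additive under connected sums of $6$-manifolds. If $H^*(M)$ is generated
in degree two, then $\ell=0$ and $M$ is not $S^6$.
\end{proof}

\begin{remark}
In \cite{Ku} the sum in (4) is displayed with the quasitoric summands listed
first. As in the proof given there, this notation does not prescribe which
summands are attached to which, and no such regrouping is possible in general.
Indeed, as in the example ending \cite[Section 5]{Ku}, attach two copies of
$\C P^3$ to $M(0,0)$, one at a vertex of each of its two bigonal facets. The
result has no bigonal facet, and all its decompositions have $\ell=1$ by
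Corollary \ref{ell}. But a single connected sum of $M(a,b)$ with another
manifold leaves one of the two bigonal facets intact.
\end{remark}

\end{document}
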